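\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Sub}{\operatorname{Sub}(V)}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ft}{\mathbb F_2}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large A compact mad family of vector spaces}

\bigskip
\textbf{\small Abstract}

{\small Let $V=\bigoplus_{n<\omega}F$, where $F$ is a countable field. We prove that if $F\neq\Ft$, then $V$ has a mad family of subspaces that is a compact subset of $2^V$. Together with a theorem of Horowitz and Shelah, this shows that an analytic mad family exists if and only if $F\ne\Ft$, which settles a question of Smythe for all countable fields. The construction codes finite block sequences by the oscillation of vectors and uses a first moment argument to prove maximality.}
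\end{center}

Maximal almost disjoint (mad) families of infinite subsets of $\omega$ are usually obtained from Zorn's lemma. A classical result says that they admit no simple description.

\textbf{Theorem ([Ma]):} No infinite mad family of subsets of $\omega$ is analytic.

Some closely related objects behave in the opposite way. Horowitz and Shelah [HwSh:1089] constructed a Borel maximal eventually different family of functions, and Schrittesser [Sc] obtained closed ones and, in suitable product spaces, compact ones. Smythe [Sm] introduced mad families of subspaces of $V=\bigoplus_{n<\omega}F$, for $F$ a finite or countably infinite field, and asked which of the two patterns they follow.

\textbf{Question ([Sm]):} Can a mad family of subspaces of $V$ be analytic? In the presence of large cardinals, can it belong to $L(\mathbb R)$?

Smythe showed that a mad family with an additional pigeonhole property, called fullness, is never analytic. Horowitz and Shelah removed this hypothesis for one field.

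\textbf{Theorem ([HwSh:1151]):} If $F=\Ft$, then no mad family of subspaces of $V$ is analytic.

They asked about the remaining fields and suggested that Borel examples might exist there. Yung [Yu], who constructed full mad families in ZFC, records the problem as open for every $F\neq\Ft$. We shall show that every such field admits a mad family that is closed in $2^V$, and we shall answer both parts of Smythe's question for all $F$.

Our starting point is the folklore colouring that refutes the analogue of Hindman's theorem over $F\neq\Ft$: count how often consecutive nonzero coordinates of a vector differ (see [LNPS, Theorem 7]). We build a tree of finite block sequences in which each node is given a number $n$, and the vectors that may follow the node have oscillation divisible by $3^n$. Letting the next block code the previous ones is an idea familiar from Gowers and Maurey [GM]. To make the spans of different branches almost disjoint, we reject a vector whenever it conflicts with a node of larger number. The main point is that rejection does no harm. If all suitable vectors of a subspace $X$ are rejected, then a random choice shows that a single node is responsible for a fixed proportion of the rejections, and it follows that $X$ is almost contained in the span of a branch. A dichotomy of this general kind, between objects that can be coded and objects that are already caught, also drives [HwSh:1089]. This gives a Borel mad family. We then iterate the construction, adding auxiliary vectors at each stage, to obtain a compact one.

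\textbf{Definition 1:} a. Two subspaces $X,Y\subseteq V$ are \emph{almost disjoint} if $X\cap Y$ has finite dimension, and \emph{compatible} otherwise. We write $X\subseteq^*Y$ if $X\cap Y$ has finite codimension in $X$, and $X=^*Y$ if $X\subseteq^*Y\subseteq^*X$.

b. $\Sub$ is the set of infinite-dimensional subspaces of $V$. It is a $G_\delta$ subset of the compact space $2^V$.

c. A \emph{mad family} is an infinite family $\cA\subseteq\Sub$ of pairwise almost disjoint subspaces such that every $X\in\Sub$ is compatible with a member of $\cA$.

d. Let $(e_i:i<\omega)$ be the standard basis of $V$, and let $\supp(v)$ be the set of nonzero coordinates of $v$. A \emph{block sequence} is a sequence of nonzero vectors $b_i$ with $\max\supp(b_i)<\min\supp(b_{i+1})$. A \emph{block subspace} is the span of an infinite block sequence.

\textbf{Theorem 2:} Let $F\neq\Ft$ be a countable field.

a. There is a mad family of $2^{\aleph_0}$ block subspaces that is closed in $\Sub$. Every $X\in\Sub$ either contains a member of this family or is almost contained in one.

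b. There is a mad family that is a compact subset of $2^V$.

The construction in (a) and the proof of its maximality use no choice, so ZF proves that mad families exist over every $F\neq\Ft$. By Smythe's theorem this family is not full, which for these fields answers his question whether all mad families are full (see [Yu]).

The next theorem shows that the family in (b) cannot consist of block subspaces, and that $\Ft$ remains an exception far beyond the analytic sets.

\textbf{Theorem 3:} a. For every countable $F$, no mad family of block subspaces is $F_\sigma$ in $2^V$.

b. Let $F=\Ft$ and identify $V$ with $\omega$. If $S$ is a tree on $2\times\lambda$ for some ordinal $\lambda$, and either $S$ is countable or $L[S]$ has countably many reals, then the projection $p[S]$ is not a mad family.

c. Let $F=\Ft$. There is no mad family in Solovay's model, and there is none in $L(\mathbb R)$ if $L(\mathbb R)\models\mathrm{AD}$.

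The case of countable $S$ is the theorem of [HwSh:1151], and our proofs of (b) and (c) adapt the idempotent ultrafilter argument of that paper. The consistency of having no mad families over $\Ft$ was announced there, without large cardinals. Yung [Yu] excluded full ones from the Solovay model of a Mahlo cardinal.

We begin with Theorem 2, so until further notice $F\neq\Ft$.

\textbf{Notation 4:} a. Let $V_k=\spn\{e_i:i<k\}$ and $V^k=\spn\{e_i:i\geq k\}$, and let $v\res k$ be the projection of $v$ to $V_k$. Since $X\cap V^k=^*X$, every $X\in\Sub$ contains a block subspace.

b. If $v\ne0$ has nonzero coordinates $c_0,\dots,c_l$, listed in order, then $\osc(v)=|\{i<l:c_i\neq c_{i+1}\}|$. Multiplying $v$ by a nonzero scalar does not change $\osc(v)$.

c. A \emph{filtration} is a sequence of spaces $W_n=\spn\{e_i:i\in I_n\}$, where $I_0\subseteq I_1\subseteq\cdots\subseteq\omega$ and $V_n\subseteq W_n$. The map $\pi_n$ sets the coordinates in $I_n$ to zero. We call $X\in\Sub$ \emph{free} if every $X\cap W_n$ has finite dimension.

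The \emph{standard} filtration is $W_n=V_n$, for which every $X\in\Sub$ is free. It is the only one needed for Theorem 2(a). Fix a filtration. The hypothesis $F\neq\Ft$ enters only through the following fact, whose proof is postponed.

\textbf{Fact 5:} Let $X$ be free and $k\geq1$. There is a random vector $y$, taking finitely many values in $X\cap V^k$, such that for all $m<k$ and $u\in V_k$, the vector $\pi_m(u+y)$ is always nonzero and its oscillation is uniformly distributed modulo $3^k$.

Fix also a nonempty analytic $\cX\subseteq\Sub$ and a continuous surjection $\varphi:\omega^\omega\to\cX$. For Theorem 2(a) we shall take $\cX=\{V\}$, and then the sequences $a,a_i$ below play no role.

\textbf{Definition 6:} a. A \emph{node} is a finite sequence $t=((a_i,b_i):i<|t|)$ with $a_i\in\omega^{<\omega}$ and $b_i\in V$. Let $\gen t$ be the span of the $b_i$. We use the same notation for infinite sequences, and $s\wedge t$ denotes the longest common initial segment of $s$ and $t$.

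b. A \emph{request} is a pair $(t,a)$ such that $t$ is a node, $a\in\omega^{<\omega}$ properly extends every $a_i$, and $\gen t\subseteq\varphi(z)$ for all $z\in\omega^\omega$ extending $a$.

c. Fix an injection $\nu$ from the countable set of requests into $\omega$ such that $\nu(t,a)>|t|$ and $\gen t\subseteq V_{\nu(t,a)-1}$. The values of $\nu$ are called \emph{indices}. For $n=\nu(t,a)$, put $t_n=t$ and $E_n=\gen t$.

\textbf{Definition 7:} We define a tree $T$ of nodes and sets $C_n\subseteq V$ simultaneously.

A. $t\in T$ iff for each $i<|t|$, the pair $(t\res i,a_i)$ is a request and $b_i\in C_n\cap V^n$, where $n=\nu(t\res i,a_i)$. We call this $n$ the index of $b_i$ in $t$.

B. $v\in C_n$ iff the following hold:

\quad a. $n$ is an index and $t_n\in T$.

\quad b. $\pi_n(v)\neq0$ and $3^n$ divides $\osc(\pi_n(v))$.

\quad c. There is no $m>n$ such that $v\in C_m$ and $v\res m\in E_m+W_n$.

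This is a legitimate recursion. By (B)(b), $v\in C_n$ is possible only if $v\ne0$ and $n\leq\max\supp(v)$. For such $n$, whether $t_n\in T$ depends only on vectors in $V_n$. So we may decide whether $v\in C_n$ by recursion on $\max\supp(v)$ and, for fixed $v$, by downward recursion on $n$.

\textbf{Observation 8:} a. $C_n$ is invariant under multiplication by nonzero scalars and under translation by elements of $W_n$.

b. If $n<m$, $b\in C_n$ and $b'\in C_m\cap V^m$, then $b\notin b'+E_m+W_n$.

\textbf{Proof:} a. Let $v'=\lambda v+w$ with $\lambda\neq0$ and $w\in W_n$. We show by downward induction on $m\geq n$ that $v\in C_m$ iff $v'\in C_m$. Both fail for large $m$. Clause (B)(b) is the same for both vectors, as $\pi_m(v')=\lambda\pi_m(v)$. So is clause (B)(c), by the induction hypothesis and because $v'\res l-\lambda(v\res l)=w\res l\in W_m$ for every $l$.

b. Suppose $b=b'+e+w$ with $e\in E_m$ and $w\in W_n$. Then $e+w\in W_m$, so $b\in C_m$ by (a). Also $b\res m=e+w\res m\in E_m+W_n$. This contradicts clause (B)(c) for $b\in C_n$. $\square$

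\textbf{Observation 9:} If $\beta\in[T]$ is a branch, then $\gen\beta$ is a free block subspace of infinite codimension, contained in a member of $\cX$. Moreover, $\gen\beta\cap V_k=\gen{\beta\res k}\cap V_k$ for every $k$.

\textbf{Proof:} Let $n_i>i$ be the index of $b_i$ in $\beta$. We have $0\neq b_i\in V^{n_i}$ and $\gen{\beta\res i}\subseteq V_{n_i-1}$. Hence $(b_i)$ is a block sequence, the $n_i$ increase, and the coordinates $n_i-1$ vanish on $\gen\beta$. As $b_i\in V^k$ for $i\geq k$, the last assertion follows too. For $i\geq n$, the vectors $\pi_n(b_i)$ are nonzero and have disjoint supports, so $\spn\{b_i:i\geq n\}\cap W_n=0$. Thus $\gen\beta$ is free. Finally, $\gen\beta\subseteq\varphi(\bigcup_ia_i)$ by the definition of a request. $\square$

\textbf{Observation 10:} Let $s,t$ be two nodes of $T$ or two distinct branches of $T$. For every $n$, the space $\gen{s\wedge t}+W_n$ has codimension at most $2n+2$ in $(\gen s+W_n)\cap(\gen t+W_n)$.

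\textbf{Proof:} Let $c=|s\wedge t|$. Let $Y$ be spanned by the vectors of $s$ in positions $i\geq n$ with $i\neq c$, and define $Y'$ from $t$ in the same way. Each time we have omitted at most $n+1$ vectors, so it suffices to show that $(Y+W_n)\cap(Y'+W_n)\subseteq\gen{s\wedge t}+W_n$.

Let $v\in Y$ and $v'\in Y'$ with $v-v'\in W_n$. We may assume that both are nonzero. Let $b$ be the last vector of $s$ occurring in $v$, say in position $i$ and with index $p$. Let $b'$ be the last vector of $t$ occurring in $v'$, in position $j$ and with index $q$. Then $p,q>n$, and there are nonzero $\lambda,\lambda'$ with $v\in\lambda b+E_p$ and $v'\in\lambda'b'+E_q$.

If $p<q$, then $\lambda b\in\lambda'b'+E_q+W_p$, since $E_p+W_n\subseteq W_p$. This contradicts Observation 8. By symmetry $p=q$, and so $s\res i=t\res j$. Hence $i\leq c$, and as $i\neq c$ we get $v\in\gen{s\wedge t}$. $\square$

The next observation is the heart of the proof.

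\textbf{Observation 11:} Let $X$ be free and let $n$ be an index with $t_n\in T$. If $X\cap V^n\cap C_n=\emptyset$, then $X\subseteq^*\gen\beta+W_n$ for some $\beta\in[T]$.

\textbf{Proof:} Passing to a subspace of finite codimension, we may assume that $X\subseteq V^n$ and $X\cap W_n=0$. Let $d=2n+1$.

\textbf{Subclaim:} For every finite-dimensional $P\subseteq X$ there is $s\in T$ such that $P\cap(\gen s+W_n)$ has codimension at most $d$ in $P$.

\textbf{Proof:} Let $j=\dim P$, and let $Q$ be the set of the $2^j$ sums of subsets of a fixed basis of $P$. Choose $k>n$ with $P\subseteq V_k$, and let $y$ be as in Fact 5. Call $u\in Q$ \emph{good} if
\[
3^n\mid\osc(\pi_n(u+y))\qquad\text{and}\qquad 3^m\nmid\osc(\pi_m(u+y))\ \text{ whenever }n<m<k.
\]
Each $u$ is good with probability at least
\[
3^{-n}-\sum_{m>n}3^{-m}=\tfrac12\,3^{-n}\geq2^{-d}.
\]
So we can fix a value of $y$ for which at least $2^{j-d}$ elements of $Q$ are good.

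Let $u$ be good. The vector $u+y\in X$ satisfies clauses (B)(a) and (B)(b) for $n$, but is not in $C_n$. Hence there is $m(u)>n$ such that
\[
u+y\in C_{m(u)}\qquad\text{and}\qquad (u+y)\res m(u)\in E_{m(u)}+W_n.
\]
Since $u$ is good, $m(u)\geq k$.

We claim that $m(u)$ does not depend on $u$. Suppose that $u,u'$ are good and $m=m(u)<m(u')=m'$. As $u'-u\in V_k\subseteq W_m$, Observation 8(a) gives $u'+y\in C_m$. But $u'+y\in C_{m'}$ and $(u'+y)\res m'\in E_{m'}+W_m$, contradicting clause (B)(c) for $m$.

Let $m$ be the common value. Then $t_m\in T$, because $C_m\neq\emptyset$. For good $u,u'$ we have
\[
u-u'=(u+y)\res m-(u'+y)\res m\in E_m+W_n,
\]
so all good vectors lie in one coset of $P\cap(E_m+W_n)$. A coset of an $r$-dimensional subspace of $F^j$ contains at most $2^r$ vectors with entries in $\{0,1\}$, since its elements are determined by $r$ suitable coordinates. Therefore $\dim(P\cap(E_m+W_n))\geq j-d$, and $s=t_m$ proves the subclaim.

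Now write $X$ as an increasing union of spaces $P_j$ with $\dim P_j=j$, and choose $s_j\in T$ for $P_j$ by the subclaim. Let $d'=2d+2n+2$. If $i\geq j$, then both $P_j\cap(\gen{s_j}+W_n)$ and $P_j\cap(\gen{s_i}+W_n)$ have codimension at most $d$ in $P_j$. By Observation 10,
\[
\dim\big(P_j\cap(\gen{s_i\wedge s_j}+W_n)\big)\geq j-d'.
\]
As $P_j\cap W_n=0$, this gives $|s_i\wedge s_j|\geq j-d'$ for all $i\geq j$. Hence the $s_i$ converge to a branch $\beta$. For fixed $j$ and large $i$, the node $s_i\wedge s_j$ is an initial segment of $\beta$. So $P_j\cap(\gen\beta+W_n)$ has codimension at most $d'$ in $P_j$ for every $j$, and the same bound holds for $X$. $\square$

\textbf{Proposition 12:} For every filtration and every analytic $\cX\subseteq\Sub$, there is an almost disjoint family $\cA$ of block subspaces, closed in $\Sub$, such that:

a. Every member of $\cA$ is contained in a member of $\cX$.

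b. $(A+A')\cap W_n$ has finite dimension for all $A,A'\in\cA$ and all $n$.

c. If $X$ is a free subspace of a member of $\cX$, then either $X$ contains a member of $\cA$, or $X\subseteq^*A+W_n$ for some $A\in\cA$ and some $n$.

d. Every sequence in $\cA$ has a subsequence $(A_i)$ satisfying one of the following:

\quad $\alpha$. For some $A\in\cA$ and every $k$, $A_i\cap V_k=A\cap V_k$ for all large $i$.

\quad $\beta$. For some $c<\omega$ and every $k$, $\dim(A_i\cap V_k)\leq c$ for all large $i$.

\textbf{Proof:} We may assume $\cX\neq\emptyset$. Let $\cA=\{\gen\beta:\beta\in[T]\}$. Observation 9 gives (a), and also (b) when $A=A'$.

Let $A,A'$ be the spans of distinct branches. By Observation 10, $A'\cap(A+W_n)$ has finite dimension modulo $W_n$. Since $A'$ is free, it has finite dimension. Thus $A$ and $A'$ are almost disjoint, and in particular $\beta\mapsto\gen\beta$ is injective. If $x\in A$, $x'\in A'$ and $x+x'\in W_n$, then $x\in A\cap(A'+W_n)$ and $x'\in A'\cap(A+W_n)$. This proves (b).

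For (c), let $X\subseteq\varphi(z)$ be free and suppose that the second alternative fails. We build a branch whose vectors lie in $X$ and whose sequences $a_i$ are initial segments of $z$. Given such a node $t\in T$, the continuity of $\varphi$ yields an initial segment $a$ of $z$ for which $(t,a)$ is a request. Let $n=\nu(t,a)$. By Observation 11 there is $b\in X\cap V^n\cap C_n$, and we append $(a,b)$ to $t$.

For (d), note that every sequence of branches has a subsequence $(\beta_i)$ such that either $\beta_i$ converges to a branch, or for some $c$ the nodes $\beta_i\res c$ are pairwise distinct. In the first case ($\alpha$) holds by Observation 9. In the second case, the indices of the vectors in position $c$ are pairwise distinct and so tend to infinity. Then $\gen{\beta_i}\cap V_k\subseteq\gen{\beta_i\res c}$ for large $i$, and ($\beta$) holds.

In case ($\alpha$) the $A_i$ converge to $A$ in $2^V$, and in case ($\beta$) any limit has dimension at most $c$. Hence $\cA$ is closed in $\Sub$. $\square$

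\textbf{Proof of Theorem 2(a):} Use the standard filtration and $\cX=\{V\}$. As $A+V_n=^*A$, Proposition 12 gives everything except the size of the family. By Observation 9, no $V^k$ is almost contained in the span of a branch. So by Observation 11, $C_n\cap V^k\neq\emptyset$ whenever $n$ is an index, $t_n\in T$ and $k\geq n$. Thus every node of $T$ has infinitely many immediate successors, and $|\cA|=|[T]|=2^{\aleph_0}$. $\square$

This family is not compact, because its closure in $2^V$ contains finite-dimensional spaces. We shall enlarge the members of such a family so that every limit point becomes infinite-dimensional. For a subspace $X$, let $\tp(X)=\{\max\supp(v):0\neq v\in X\}$. Given $J\subseteq\omega$, by thinning out a block sequence we see that every $X\in\Sub$ has an infinite-dimensional subspace $X'$ with $\tp(X')\subseteq J$ or $\tp(X')\cap J=\emptyset$.

\textbf{Observation 13:} Let $J\subseteq\omega$ be infinite and $U=\spn\{e_i:i\in J\}$. Let $\cL\subseteq\Sub$ satisfy clause (d) of Proposition 12, and suppose $\tp(L)\cap J=\emptyset$ for all $L\in\cL$. Then there are a Borel mad family $\cC$ of subspaces of $U$, a compact metric space $K$, a Borel injection $L\mapsto p_L$ of $\cL$ into $K$, a continuous injection $f:K\to\cC$ and a continuous map $M:K\to2^V$ such that:

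a. $M(p_L)=L+f(p_L)$ for $L\in\cL$.

b. For every other $p\in K$, $M(p)$ is a subspace in which $f(p)$ has finite codimension.

\textbf{Proof:} Let $\mathcal Q$ be the countable set of finite-dimensional subspaces of $U$. For $L\in\cL$ put
\[
p_L=\{(v,Q)\in V\times\mathcal Q:v\in L+Q\},
\]
and let $K$ be the closure of $\{p_L:L\in\cL\}$ in the Cantor space $2^{V\times\mathcal Q}$. The map $L\mapsto p_L$ is clearly Borel and injective.

Let $\cC$ be the family constructed for Theorem 2(a), with $U$ in place of $V$. Its tree is perfect, so $K$ embeds into the space of branches. Taking spans, we obtain an injection $f:K\to\cC$. By Observation 9, the map $p\mapsto f(p)\cap V_k$ is locally constant for every $k$. Let $k(v)$ be the least $k$ with $v\in V_k$, and set
\[
M(p)=\{v\in V:(v,f(p)\cap V_{k(v)})\in p\}.
\]
Then $f$ and $M$ are continuous. If $L\in\cL$ and $C$ is a subspace of $U$, then $\tp(L)\cap\tp(C)=\emptyset$, and therefore
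\begin{equation}
(L+C)\cap V_k=(L\cap V_k)+(C\cap V_k)\quad\text{for all }k. \tag{1}
\end{equation}
This gives (a). It also shows that if $p=\lim_ip_{L_i}$, then $M(p)=\lim_i(L_i+f(p))$, which is a subspace containing $f(p)$. Pass to a subsequence as in Proposition 12(d). In case ($\alpha$), with limit $L$, equation (1) gives $p=p_L$. In case ($\beta$), any $c+1$ vectors of $M(p)$ lie in $(L_i\cap V_k)+f(p)$ for some $k$ and all large $i$, so they are linearly dependent modulo $f(p)$. This gives (b). $\square$

\textbf{Finishing the proof of Theorem 2:} Let $J_n$ be the set of $i$ such that $i+1$ is an odd multiple of $2^n$, and let $U_n=\spn\{e_i:i\in J_n\}$. Since $\min J_n\geq n$, the spaces $W_n=\bigoplus_{m<n}U_m$ form a filtration. Apply Proposition 12 to this filtration and to $\{V\}$, obtaining $\cA$. The span of the vectors $e_{\min J_n}$ is free, so $\cA\neq\emptyset$. Put
\[
\cP_n=\{X\in\Sub:X\subseteq^*A+W_n\text{ for some }A\in\cA\}.
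\]
These classes increase with $n$. Every $X\in\Sub$ has a subspace in some $\cP_n$: use Proposition 12(c) if $X$ is free, and take a suitable $X\cap W_n$ if it is not.

For $A,A'\in\cA$, the space $(A+A'+W_n)\cap U_n$ is contained in $((A+A')\cap W_{n+1})+W_n$ and meets $W_n$ trivially. So Proposition 12(b) gives
\begin{equation}
\dim((N+N')\cap U_n)<\infty\quad\text{for }N,N'\in\cP_n\cup\{0\}. \tag{2}
\end{equation}
For such $N,N'$ and for subspaces $C,C'\subseteq U_n$, it follows that
\begin{equation}
(N+C)\cap(N'+C')=^*(N\cap N')+(C\cap C'). \tag{3}
\end{equation}
Indeed, on the space of $(x,c,x',c')\in N\times C\times N'\times C'$ with $x+c=x'+c'$, the linear map $x-x'=c'-c$ has finite rank by (2), and on its kernel $x=x'$ and $c=c'$.

By induction on $n$ we choose $\cK_n,\cX_n\subseteq\cP_n$ such that:

a. $\cK_n$ is a compact almost disjoint family, $\cK_n\subseteq\cK_{n+1}$, and $\cK_{n+1}\setminus\cK_n$ is compact.

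b. $\cX_n$ is analytic, and its members are almost disjoint from all members of $\cK_n$.

c. Every member of $\cP_n$ is compatible with a member of $\cK_n\cup\cX_n$.

d. Every $X\in\cP_n$ with $\tp(X)\cap J_n=\emptyset$ is compatible with a member of $\cK_{n+1}$.

Start with $\cK_0=\emptyset$ and $\cX_0=\cA$, and suppose that $\cK_n$ and $\cX_n$ have been chosen.

\textbf{Step I (the construction):} Among the infinite-dimensional subspaces $X$ of members of $\cX_n$, let $\cY$ consist of those with $\tp(X)\cap J_n=\emptyset$, and let $\cY'$ consist of those with $\tp(X)\subseteq J_n$. Both classes are analytic. Proposition 12, now with the \emph{standard} filtration, gives almost disjoint families $\cL\subseteq\cY$ and $\cL'\subseteq\cY'$ such that every member of $\cY$ is compatible with a member of $\cL$, and likewise for $\cY'$ and $\cL'$. Members of $\cY$ meet members of $\cY'$ trivially. Hence the disjoint union
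\[
\cM=\cK_n\cup\cL\cup\cL'\subseteq\cP_n
\]
is a Borel almost disjoint family. By (c), every member of $\cP_n$ is compatible with a member of $\cM$.

Apply Observation 13 to $J_n$ and $\cL$, and call the pairs $(L,f(p_L))$ for $L\in\cL$ \emph{matched}. They form a Borel set. Let $\cK_{n+1}=\cK_n\cup M[K]$. Let $\cX_{n+1}$ consist of the members of $\cL'$, the members of $\cC\setminus f[K]$, and all $X\in\Sub$ such that
\begin{equation}
X\subseteq N+C\ \text{ and }\ X\cap N=X\cap C=0\quad\text{for some unmatched }(N,C)\in\cM\times\cC. \tag{4}
\end{equation}
Then $\cK_{n+1}$ is compact, $\cX_{n+1}$ is analytic, and both are contained in $\cP_{n+1}$.

\textbf{Step II (clauses (a) and (b)):} Consider the list of the following pairs: all matched pairs, all $(N,0)$ with $N\in\cK_n\cup\cL'$, and all $(0,C)$ with $C\in\cC$ not in a matched pair. Each member of $\cM\cup\cC$ occurs in exactly one listed pair. So by (3), the sums of distinct listed pairs are almost disjoint. Up to $=^*$, these sums are exactly the members of $\cK_n$, $M[K]$, $\cL'$ and $\cC\setminus f[K]$, each counted once. This proves (a), and it proves (b) except for the spaces in (4).

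Let $X,N,C$ be as in (4) and let $(N',C')$ be a listed pair. Then $(N',C')\neq(N,C)$, so $N\cap N'$ or $C\cap C'$ has finite dimension. By (3), $(N+C)\cap(N'+C')$ is almost contained in $C$ or in $N$. Hence $X$ is almost disjoint from $N'+C'$.

\textbf{Step III (clauses (c) and (d)):} A space $X$ as in (d) is compatible with a member of $\cM$, which cannot belong to $\cL'$. Every member of $\cK_n\cup\cL$ is contained in a member of $\cK_{n+1}$, so (d) holds.

For (c), let $X\in\cP_{n+1}$. Every member of $\cM\cup\cC$ is contained in a member of $\cK_{n+1}\cup\cX_{n+1}$, so we may assume that $X$ is almost disjoint from all members of $\cM\cup\cC$. We may also replace $X$ by any infinite-dimensional subspace. Thus we may assume $X\subseteq Y\oplus U_n$, where $A\in\cA$ and $Y\in\cP_n$ is a complement in $A+W_n$ of the finite-dimensional space $(A+W_n)\cap U_n$.

The projection of $X$ to $Y$ either has infinite-dimensional kernel, or has an image that belongs to $\cP_n$ and so is compatible with a member of $\cM$. In both cases we can shrink $X$ so that it projects into some $N\in\cM$. In the same way we can arrange that its projection to $U_n$ lies in some $C\in\cC$, and then that $X\cap N=X\cap C=0$. If $(N,C)$ is matched, then $X\subseteq M(p_N)\in\cK_{n+1}$. Otherwise $X\in\cX_{n+1}$ by (4). This completes the induction.

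The family $\cK=\bigcup_n\cK_n$ is almost disjoint. Any $X\in\Sub$ has a subspace $X'$ in some $\cP_n$ such that $\tp(X')$ is disjoint from $J_n$ or contained in $J_n$. In the latter case $\tp(X')$ is disjoint from $J_{n+1}$. By (d), applied to $n$ or $n+1$, the family $\cK$ is maximal. It is infinite, since by (2) the space $U_n$ is almost disjoint from every member of $\cK_n$. So $\cK$ is a mad family.

Finally, fix $n_0$ and $G\in\cK_{n_0}$. For each $n\geq n_0$, replace every $B\in\cK_{n+1}\setminus\cK_n$ by
\[
B'=(G\cap V_n)\oplus(B\cap V^n).
\]
As $B'=^*B$, we still have a mad family. For fixed $n$ the map $B\mapsto B'$ is continuous, because $v\in B'$ iff $v\res n\in G$ and $v-v\res n\in B$. So the new family is the union of $\cK_{n_0}$ and a sequence of compact sets. These sets converge to $G$, since $B'\cap V_n=G\cap V_n$, and hence the union is compact. Only Fact 5 remains to be proved. $\square$

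\textbf{Proof of Fact 5:} Let $l=3^k$. As $X$ is free, there is a block sequence $z_0,\dots,z_{kl}$ in $(X\cap V^k)\setminus W_k$. In particular $\pi_m(z_i)\neq0$ for all $m<k$. Given nonzero scalars $\rho_1,\dots,\rho_{kl}$, put
\[
y=z_0+\rho_1z_1+\rho_1\rho_2z_2+\dots+(\rho_1\cdots\rho_{kl})z_{kl}.
\]
Let $\rho_{i,m}$ be the last nonzero coordinate of $\pi_m(z_{i-1})$ divided by the first nonzero coordinate of $\pi_m(z_i)$. For $u\in V_k$ and $m<k$, the vector $\pi_m(u+y)$ is nonzero and
\[
\osc(\pi_m(u+y))=\osc(\pi_m(u+z_0))+\sum_{i\geq1}\osc(\pi_m(z_i))+|\{i:\rho_i\neq\rho_{i,m}\}|.
\]
Only the last term depends on the $\rho_i$.

Split $\{1,\dots,kl\}$ into sets $G_0,\dots,G_{k-1}$ of size $l$. For each $m<k$ and $r<l$, fix nonzero values $(\rho_i:i\in G_m)$ such that $\rho_i\neq\rho_{i,m}$ for exactly $r$ elements $i$ of $G_m$. This is possible because $F$ has at least two nonzero elements. Now choose $r_0,\dots,r_{k-1}<l$ independently and uniformly, and use on $G_m$ the values fixed for $r_m$. Once the $r_{m'}$ with $m'\neq m$ are given, $\osc(\pi_m(u+y))$ is a constant plus $r_m$. It is therefore uniform modulo $l$. $\square$

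We turn to Theorem 3, and drop the assumption $F\ne\Ft$.

\textbf{Proof of Theorem 3(a):} Suppose that $\cA=\bigcup_n\cK_n$ is a mad family of block subspaces, where the $\cK_n$ are compact and increasing. The open sets $\{B:v\in B\}$, for $0\neq v\in V^k$, cover $\cK_n$. So there is $g_n(k)>k$ such that every $B\in\cK_n$ contains a nonzero vector supported in $[k,g_n(k))$. Some vector of the block basis of $B$ is then supported in this interval. Hence no vector of that basis has support meeting both $[0,k)$ and $[g_n(k),\infty)$.

Choose distinct $B_l\in\cA$ for $l<\omega$. Choose a block sequence $(y_i)$ such that every $B_l$ contains infinitely many $y_i$ and $\min\supp(y_{i+1})\geq g_i(\max\supp(y_i)+1)$. If $B\in\cK_n$, then no vector of its block basis has support meeting the supports of two different $y_i$ with $i\geq n$. So whenever a finite sum $\sum_{i\geq n}\lambda_iy_i$ belongs to $B$, each of its terms does.

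Let $a_B=\{i:y_i\in B\}$. It follows that for $a\subseteq\omega$, the space $B$ is compatible with $\spn\{y_i:i\in a\}$ iff $a\cap a_B$ is infinite. The infinite sets $a_B$, for $B\in\cA$, therefore form an infinite analytic mad family on $\omega$. This contradicts [Ma]. $\square$

From now on $F=\Ft$. Note that the members of a mad family have infinite codimension.

\textbf{Observation 14:} Let $\cA$ be a mad family and let $\mathfrak M$ be an inner model of ZFC, possibly the whole universe. There is $D\in\mathfrak M$ such that:

a. In $\mathfrak M$, $D$ is a nonprincipal ultrafilter on $V$ that contains no subspace of infinite codimension.

b. For every countable $\cH\subseteq D$, some $B\in\cA$ meets every member of $\cH$.

\textbf{Proof:} Work first in $\mathfrak M$. Finitely many cosets of subspaces of infinite codimension cannot cover $V$, as one sees by enlarging the subspaces to ones of large finite codimension and counting in a finite quotient. So the ultrafilters containing no such coset form a nonempty closed subset of $\beta V$. It is closed under the sum $D_1+D_2=\{H:\{v:v+H\in D_2\}\in D_1\}$, and therefore contains an idempotent $D$ [HiSt, Theorem 2.5]. Clause (a) is clear. For $H\in D$, the set $H^*=\{v\in H:v+H\in D\}$ belongs to $D$, and $v+H^*\in D$ for all $v\in H^*$ [HiSt, Lemma 4.14].

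Now let $\cH=\{H_i:i<\omega\}$. As in the Galvin--Glazer proof of Hindman's theorem, choose linearly independent vectors $y_j$ recursively so that $y_j\in v+H_i^*$ for all $i\leq j$ and $v\in\spn\{y_l:i\leq l<j\}$. This is possible because, inductively, every nonzero such $v$ lies in $H_i^*$. Then $\spn\{y_j:j\geq i\}\subseteq H_i\cup\{0\}$ for every $i$. Any $B\in\cA$ compatible with $\spn\{y_j:j<\omega\}$ is as required. $\square$

\textbf{Proof of Theorem 3(b):} We use a tree derivative in the manner of T\"ornquist [To]. Suppose that $\cA=p[S]$ is mad. Let $\mathfrak M$ be the universe if $S$ is countable and $L[S]$ otherwise, and take $D$ from Observation 14. For a subtree $R\subseteq S$ and $s\in R$, let $Z(R,s)$ be the set of $v\in V$ such that some extension of $s$ in $R$ has first coordinate $1$ at $v$. In $\mathfrak M$, define
\[
R_0=S,\qquad R_{\alpha+1}=\{s\in R_\alpha:Z(R_\alpha,s)\in D\},
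\]
taking intersections at limits, and let $R$ be the tree at which this process stabilizes.

Let $\cH\subseteq D$ consist of the sets $V\setminus Z(R_\alpha,s)$ for $s\in R_\alpha\setminus R_{\alpha+1}$. It is countable under either hypothesis. Take $B\in\cA$ meeting every member of $\cH$, and a branch of $S$ projecting to $B$. If $\alpha$ were the first stage at which a node $s$ of this branch is removed, then $B\subseteq Z(R_\alpha,s)$, contrary to the choice of $B$. So the branch lies in $R$.

Not all nodes of $R$ agree with $B$, for otherwise $B=Z(R,\emptyset)\in D$. Hence two nodes of $R$ disagree about some vector. For any $s,s'\in R$, the set $Z(R,s)\cap Z(R,s')$ belongs to $D$ and so is infinite. We can therefore extend our two nodes repeatedly within $R$, each time putting a new vector into both projections. This produces two distinct members of $\cA$ with infinite intersection, a contradiction. $\square$

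\textbf{Proof of Theorem 3(c):} The first argument is parallel to Zapletal's proof for mad families on $\omega$ [Za]. Work in the extension of a ground model $\mathbf V$ by the L\'evy collapse of an inaccessible $\kappa$, and suppose that a mad family $\cA$ is definable from ordinals and a real $r$. Let $\mathfrak M=\mathbf V[r]$ and take $D$ from Observation 14. As $D$ is countable, some $B\in\cA$ meets all its members.

By Solovay's analysis [So], $B\in\mathfrak M[g]$ for some $g$ generic over $\mathfrak M$ for a forcing $\mathbb P$ of size less than $\kappa$. Moreover, $\mathfrak M$ contains only countably many subsets of $\mathbb P$, and a single formula $\psi$ with parameters in $\mathfrak M$ defines $\cA\cap\mathfrak M[g']$ in $\mathfrak M[g']$ for every $\mathfrak M$-generic $g'\subseteq\mathbb P$. Fix a name $\dot B$ for $B$ and a condition $p_0\in g$ forcing that $\psi(\dot B)$ holds and that $\dot B$ meets every member of $D$.

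For $p$ extending $p_0$, let $Z_p$ be the set of $v$ such that some extension of $p$ forces $v\in\dot B$. Since $p$ forces $\dot B\subseteq Z_p$, we have $Z_p\in D$. The condition $p_0$ does not decide $\dot B$, for otherwise $B=Z_{p_0}\in D$. Start with two extensions of $p_0$ that disagree about $\dot B$. Extend them alternately to meet the next dense set of $\mathfrak M$ and to force a new common vector into $\dot B$, which is possible as $Z_p\cap Z_q$ is always infinite. The two resulting generics give distinct members of $\cA$ with infinite intersection, a contradiction.

Finally, suppose that $L(\mathbb R)$ satisfies AD and contains a mad family. We argue as in [BST]. The existence of a mad family is a $\Sigma^2_1$ statement. In $L(\mathbb R)$, every true $\Sigma^2_1$ statement has a $\Delta^2_1$ witness, and every $\Delta^2_1$ set is Suslin [MaSt]. So there is a mad family $p[S]$ with $S\in L(\mathbb R)$. Under AD there is no $\omega_1$-sequence of distinct reals, so $L[S]$ has countably many reals. This contradicts (b). $\square$

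He, Luo and Zhang [HLZ] proved that if all sets have the Ramsey property, then there is no Dedekind-infinite mad family on $\omega$. By Theorem 2(a), this hypothesis cannot exclude mad families of subspaces when $F\neq\Ft$. We do not know what happens for the remaining field.

\textbf{Question:} Assume $\mathrm{ZF}+\mathrm{DC}$ and that every subset of $[\omega]^\omega$ has the Ramsey property. Can $\bigoplus_{n<\omega}\Ft$ have a mad family of subspaces?

\bigskip
\textbf{\large References}

[BST] Karen Bakke Haga, David Schrittesser and Asger T\"ornquist, Maximal almost disjoint families, determinacy, and forcing, J. Math. Log. 22 (2022), 2150026

[GM] W. T. Gowers and B. Maurey, The unconditional basic sequence problem, J. Amer. Math. Soc. 6 (1993), 851--874

[HiSt] Neil Hindman and Dona Strauss, Algebra in the Stone--\v Cech compactification, de Gruyter, 1998

[HLZ] Jialiang He, Jintao Luo and Shuguo Zhang, Ramsey property and pathological sets: almost disjointness, independence and other maximal objects, arXiv:2604.26570

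[HwSh:1089] Haim Horowitz and Saharon Shelah, A Borel maximal eventually different family, arXiv:1605.07123

[HwSh:1151] Haim Horowitz and Saharon Shelah, On the definability of mad families of vector spaces, arXiv:1811.03753

[LNPS] C. Laflamme, L. Nguyen Van Th\'e, M. Pouzet and N. Sauer, Partitions and indivisibility properties of countable dimensional vector spaces, arXiv:0907.3771

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111

[MaSt] Donald A. Martin and John R. Steel, The extent of scales in $L(\mathbb R)$, Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983, 86--96

[Sc] David Schrittesser, Compactness of maximal eventually different families, arXiv:1704.04751

[Sm] Iian Smythe, Madness in vector spaces, arXiv:1712.00057

[So] Robert M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Ann. of Math. 92 (1970), 1--56

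[To] Asger T\"ornquist, Definability and almost disjoint families, Adv. Math. 330 (2018), 61--73

[Yu] Clement Yung, Full mad families of vector spaces and two local Ramsey theories, arXiv:2503.24207

[Za] Jind\v rich Zapletal, Independence relations in the Solovay model I, arXiv:2508.06449

\end{document}
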